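\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The Beilinson Equivalence via the Hyperplane at Infinity]{The Beilinson Equivalence for Lie Algebroids via the Hyperplane at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U$ be the enveloping algebra of a locally free Lie algebroid on a smooth affine complex variety, for instance the ring of differential operators, and let $\widetilde{\U}$ be its Rees algebra. Muller proved that $qgr(\widetilde{\U})$ is derived equivalent to a triangular matrix algebra. We give a short proof. Everything is deduced from the commutative quotient $\widetilde{\U}/(t)$, using its ordinary Koszul complex and its finite global dimension. No explicit projective resolution over the non-commutative algebra is needed.
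\end{abstract}

\maketitle

\section{Introduction}

We state the theorem first for differential operators, where the idea of the proof is easiest to picture, and then for Lie algebroids.

\subsection{Main Theorem: Differential Operators.}

Fix a smooth irreducible affine complex variety $X$ of dimension $d$. Write $\D^i$ for the differential operators of order at most $i$, and $\widetilde{\D}=\bigoplus_{i\geq0}\D^it^i$ for the Rees algebra. Finitely generated graded $\widetilde{\D}$-modules, taken modulo those which vanish in large degree, form an abelian category $qgr(\widetilde{\D})$. It quantizes the category of coherent sheaves on the $\mathbb{P}^d$-bundle compactifying $T^*X$. Write $\pi$ for the quotient functor, and put
\[T=\bigoplus_{i=0}^d\pi\widetilde{\D}(-i),\qquad E=\End(T)^{op}.\]
The following theorem is due to Muller \cite{Muller}. It is modelled on Beilinson's description of $D^b(\mathbb{P}^d)$ \cite{Beilinson}, and the case of curves is due to Ben-Zvi and Nevins \cite{BZN}.

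\begin{mthm}[for differential operators]
The triangulated categories $D^b(qgr(\widetilde{\D}))$ and $D^b(mod(E))$ are equivalent, by way of $\R\Hom(T,-)$.
\end{mthm}

One has to show that $T$ generates and has no higher self-extensions. Both can be seen on the hyperplane at infinity $t=0$, whose coordinate ring $S=\widetilde{\D}/(t)$ is commutative. Taking cokernels of $t$, the $d+1$ summands of $T$ give $d$ consecutive shifts of $\pi S$. The ordinary Koszul complex of $S$ gives all the other shifts of $\pi S$. Using $t$ once more, these give all shifts of $\pi\widetilde{\D}$. It remains to see that these shifts generate, and to compute the extensions between them. Both points follow from one long exact sequence, which compares $\Ext$ over $\widetilde{\D}$ with $\Ext$ over $S$.

\subsection{Main Theorem: Lie Algebroids.}

Now let $L$ be a Lie algebroid on $X$ which is locally free of rank $n$. Let $\U=\bigcup_i\U^i$ be its filtered enveloping algebra, and set
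\[\widetilde{\U}=\bigoplus_{i\geq0}\U^it^i,\qquad T=\bigoplus_{i=0}^n\pi\widetilde{\U}(-i),\qquad E=\End(T)^{op}.\]
We will prove the following statement, also from \cite{Muller}. The previous one is the case where $L$ is the tangent bundle.

\begin{mthm}[for Lie algebroids]
There is an isomorphism of algebras
\begin{equation}\label{eq:E}
E\simeq\begin{pmatrix}
\OO_X&\U^1&\cdots&\U^n\\
0&\OO_X&\cdots&\U^{n-1}\\
\vdots&\vdots&\ddots&\vdots\\
0&0&\cdots&\OO_X
\end{pmatrix}.
\end{equation}
The functors $\R\Hom(T,-)$ and $T\otimes^{\mathbf{L}}_E-$ are mutually inverse triangulated equivalences between $D^b(qgr(\widetilde{\U}))$ and $D^b(mod(E))$. They come from a quasi-equivalence of dg categories.
\end{mthm}

The proof in \cite{Muller} resolves the diagonal. This takes the quadratic dual of $\widetilde{\U}$ over the non-central base $\OO_X$, its Frobenius property, left and right Koszul resolutions, and Fourier--Mukai transforms for quotient categories.

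Two routes that avoid the diagonal are known for a regular graded algebra $A$. The first resolves every object by shifts of $\pi A$, and then uses the shape of a projective resolution of $A_0$ over $A$ to reduce to finitely many shifts. See Berest and Wilson \cite[\S8]{BW} for the homogenized Weyl algebra, and Minamoto and Mori \cite[Theorem 4.14]{MM} for the corresponding theorem on Artin--Schelter regular algebras with $A_0$ finite-dimensional. The second route is Orlov's theorem \cite{Orlov}, which Burke and Stevenson \cite{BS} extended to noetherian $A_0$ of finite global dimension. It passes through local cohomology, duality and a comparison of semiorthogonal decompositions, and one must first verify the Gorenstein and $\chi$ conditions for $A$.

Our proof is closest to the first route. The simplification is that the resolution of $A_0$ over $A$ need not be constructed or dualized. The Koszul complex of $S$ is already an exact sequence of $\widetilde{\U}$-modules, and it does not matter that its terms are not projective. Apart from formal homological algebra, we quote only the PBW theorem and textbook facts about the symmetric algebra $S$.

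\subsection{Outline of the Paper.}

Section 2 lists the facts we quote. Section 3 shows that $T$ generates. Section 4 computes its derived endomorphisms and finishes the proof. Section 5 gives examples. Appendix A deduces the version for non-affine $X$, and is not needed for the main theorem.

\subsection{Acknowledgements.}

The theorem and its setting are taken from \cite{Muller}, but none of the results of that paper are used. Lifting homological properties along a central non-zero-divisor is an old technique, going back to Rees \cite{Rees}; see Levasseur \cite{Levasseur} for graded non-commutative rings. Lemmas \ref{lem:les}, \ref{lem:syz} and \ref{lem:van} are instances of it. The last step is the standard tilting argument of Beilinson, Baer and Bondal \cite{Beilinson,Baer,Bondal}. Our contribution is the observation that the whole theorem, generation included, reduces in this way to the hyperplane at infinity.

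\section{Preliminaries.}

\subsection{Notation for Graded Modules.}

Modules are left modules. For a left noetherian $\mathbb{N}$-graded ring $A$, we write $Gr(A)$ for the graded modules and $gr(A)$ for the finitely generated ones; $Mod$ and $mod$ are the ungraded analogues. The shift is $M(i)_j=M_{i+j}$. The groups $\Hom_A$ and $\Ext_A$ are taken in $Gr(A)$, so maps have degree zero. A \textbf{free} module is a finite sum of shifts of $A$.

For an object $G$ of a triangulated category, $\langle G\rangle$ is the smallest full triangulated subcategory which contains $G$ and is closed under direct summands.

\subsection{Non-Commutative Projective Geometry.}\label{sub:qgr}

A graded module is \textbf{torsion} if each element is killed by some $A_{\geq r}$. The quotients of $Gr(A)$ and $gr(A)$ by their torsion modules are $QGr(A)$ and $qgr(A)$. The following formal facts hold for every left noetherian $A$.
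\begin{itemize}
\item The quotient functor $\pi$ is exact and has a right adjoint $\omega$, and $QGr(A)$ has enough injectives \cite[\S2]{AZ}. We compute $\R\Hom$ with these injectives.
\item $D^b(qgr(A))$ is the full subcategory of $D^+(QGr(A))$ whose objects have bounded cohomology lying in $qgr(A)$. The same goes for $mod$ and $Mod$ of a left noetherian ring \cite[dual of Proposition 1.7.11]{KS}.
\item For $N\in Gr(A)$ and $i\geq0$, the functor $\pi$ induces an isomorphism \cite[Proposition 7.2]{AZ}\footnote{For $i=0$ this is the usual description of morphisms in $QGr(A)$. Both sides are $\delta$-functors of $N$, so it remains to see that $\pi I$ is injective when $I$ is. A homogeneous map from a graded left ideal to the torsion submodule $\tau I$ vanishes in large degree, so it extends to some $A/A_{\geq r}\to\tau I$. By Baer's criterion $\tau I$ is injective. Hence $I=\tau I\oplus I'$ with $I'$ torsion-free and injective, and $\Hom(\pi(-),\pi I)=\Hom_A(-,I')$ is exact.}
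\begin{equation}\label{eq:colim}
\varinjlim_r\Ext^i_A(A_{\geq r},N)\simeq\Ext^i(\pi A,\pi N).
\end{equation}
\end{itemize}

\subsection{Lie Algebroid Basics.}

Write $R$ for the ring $\OO_X$ of functions on $X$. A Lie algebroid is an $R$-module $L$ with a $\mathbb{C}$-linear Lie bracket and an $R$-linear Lie map $\rho:L\to\operatorname{Der}(R)$, the \textbf{anchor}, such that $[l,fl']=f[l,l']+\rho(l)(f)\,l'$. We assume that $L$ is projective of rank $n$. The enveloping algebra $\U$ is generated by the ring $R$ and the left $R$-module $L$, subject to $lf-fl=\rho(l)(f)$ and $ll'-l'l=[l,l']$. It acts on $R$ through the anchor. It is filtered by giving $R$ order $0$ and $L$ order $1$, and we put $\U^i=0$ for $i<0$. The PBW theorem \cite[Theorem 3.1]{Rinehart} says that the associated graded algebra is $\Sym_RL$.

From now on,
\[A:=\widetilde{\U}\subset\U[t],\qquad S:=\Sym_RL.\]
The element $t\in A_1$ is a central non-zero-divisor, and $A/tA=S$ by PBW. So for every $j$ there is an exact sequence
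\begin{equation}\label{eq:t}
0\to A(j-1)\xrightarrow{\ t\ }A(j)\to S(j)\to0.
\end{equation}
We regard $S$-modules as $A$-modules, and $R=A/A_{\geq1}$ as a module in degree zero.

Each $A_i=\U^i$ is a finitely generated projective left $R$-module, since it is an iterated extension of symmetric powers of $L$. Filtering $A$ by the order of the coefficients gives the noetherian associated graded ring $S[t]$, so $A$ is noetherian \cite[Theorem 1.6.9]{MR}.

\subsection{The Symmetric Algebra.}

The ring $S$ is the coordinate ring of a smooth affine variety, so it has finite global dimension; call it $g$. We also need the ordinary Koszul complex
\begin{equation}\label{eq:kos}
0\to\Lambda^nL\otimes_RS(j-n)\to\cdots\to L\otimes_RS(j-1)\to S(j)\to R(j)\to0.
\end{equation}
It is exact, as one checks where $L$ is free \cite[Corollary 17.5]{Eisenbud}. It is also self-dual \cite[Proposition 17.15]{Eisenbud}: the $S$-dual of this resolution of $R$ is the resolution of $R(n)$, tensored with $\Lambda^nL^*$. The cohomology of the dual therefore lies in internal degree $-n$. In other words,
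\begin{equation}\label{eq:extS}
\Ext^i_S(R,S(j))=0\qquad\text{for all $i$ and all $j\neq-n$.}
\end{equation}

\section{The Hyperplane at Infinity.}

The goal of this section is to show that $T$ generates $D^b(qgr(A))$.

\subsection{Restriction to the Hyperplane.}

Write $\overline{M}$ for the $S$-module $M/tM$.

\begin{lemma}\label{lem:les}
If $t$ acts injectively on $M,N\in gr(A)$, there is a long exact sequence
\[\cdots\to\Ext^i_A(M,N(-1))\xrightarrow{\ t\ }\Ext^i_A(M,N)\to\Ext^i_S(\overline{M},\overline{N})\to\cdots.\]
\end{lemma}
\begin{proof}
Let $P\to M$ be a free resolution. Since $t$ is injective on $P$ and on $M$, the complex $\overline{P}$ is a free resolution of $\overline{M}$ over $S$. Apply $\Hom_A(P,-)$ to $0\to N(-1)\to N\to\overline{N}\to0$, and use $\Hom_A(P,\overline{N})=\Hom_S(\overline{P},\overline{N})$.
\end{proof}

The first use of this sequence is to lift the syzygy theorem from $S$ to $A$.

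\begin{lemma}\label{lem:syz}
Every $M\in gr(A)$ has projective dimension at most $g+1$.
\end{lemma}
\begin{proof}
Let $M'$ be a first syzygy of $M$, and $N$ a $(g+1)$-st syzygy of $M'$. Both lie in free modules, so $t$ is injective on them. Since $\Ext_S^{g+1}=0$, Lemma \ref{lem:les} shows that
\[t:\Ext^{g+1}_A(M',N(j-1))\to\Ext^{g+1}_A(M',N(j))\]
is onto for all $j$. These groups vanish for $j\ll0$, because a given free module has no non-zero maps to $N(j)$ when $j\ll0$. Hence $\Ext^{g+1}_A(M',N)=0$. This group is $\Ext^1_A(Z,N)$, where $Z$ is the $g$-th syzygy of $M'$. So the free presentation of $Z$ with kernel $N$ splits, and $Z$ is projective.
\end{proof}

\subsection{Generation by $T$.}

\begin{thm}\label{thm:gen}
$\langle T\rangle=D^b(qgr(A))$.
\end{thm}
\begin{proof}
By \eqref{eq:t}, $\langle T\rangle$ contains the $n$ consecutive shifts $\pi S(-n+1),\dots,\pi S$.

Apply $\pi$ to \eqref{eq:kos}. The term $R(j)$ disappears, and $\Lambda^pL\otimes_RS(j-p)$ is a summand of a finite sum of copies of $S(j-p)$. So if $\langle T\rangle$ contains $n$ consecutive shifts of $\pi S$, it contains the next one up. It also contains the next one down: first tensor the complex of $S$-modules \eqref{eq:kos} with $\Lambda^nL^*$, which makes its leftmost term $S(j-n)$. Thus $\langle T\rangle$ contains every $\pi S(j)$.

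Now \eqref{eq:t} shows that $\pi A(j-1)\in\langle T\rangle$ if and only if $\pi A(j)\in\langle T\rangle$. So $\langle T\rangle$ contains every $\pi A(j)$. By Lemma \ref{lem:syz} it contains every object of $qgr(A)$, and hence every bounded complex.
\end{proof}

\section{The Beilinson Equivalence.}

\subsection{A Vanishing Lemma.}

The second use of Lemma \ref{lem:les} is to lift \eqref{eq:extS}.

\begin{lemma}\label{lem:van}
$\Ext^i_A(R,A(j))=0$ for all $i$ and all $j\geq-n$.
\end{lemma}
\begin{proof}
Since $\U$ acts on $R$, the algebra $A\subset\U[t]$ acts on $M:=R[t]$. This is a cyclic graded module, and it fits into an exact sequence
\[0\to M(-1)\xrightarrow{\ t\ }M\to R\to0.\]
As $j+1\neq-n$, Lemma \ref{lem:les} and \eqref{eq:extS} show that
\[t:\Ext^i_A(M,A(j))\to\Ext^i_A(M,A(j+1))=\Ext^i_A(M(-1),A(j))\]
is bijective for all $i$. Because $t$ is central, this is also the map induced by $M(-1)\to M$. The long exact sequence in the first variable gives the lemma.
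\end{proof}

\subsection{The Derived Endomorphism Algebra of $T$.}

Put $F=A(-n)\oplus\cdots\oplus A(-1)\oplus A$, so that $T=\pi F$.

\begin{thm}\label{thm:end}
We have $\Ext^i(T,T)=0$ for $i>0$. The functor $\pi$ identifies $\End_A(F)^{op}$ with $E$, and this is the matrix algebra \eqref{eq:E}.
\end{thm}
\begin{proof}
Let $j\geq-n$ and $r\geq0$. Since $A_r$ is finitely generated and projective over $R$, the module $A_{\geq r}/A_{\geq r+1}$ is a summand of a finite sum of copies of $R(-r)$. By Lemma \ref{lem:van},
\[\Ext^i_A(R(-r),A(j))=\Ext^i_A(R,A(j+r))=0\qquad\text{for all }i.\]
So for $N=A(j)$, every map in the direct system \eqref{eq:colim} is bijective, starting from $r=0$. Therefore $\Ext^i(\pi A,\pi A(j))=\Ext^i_A(A,A(j))$, which is $\U^j$ for $i=0$ and zero for $i>0$.

The shifts occurring in $F$ differ by at most $n$, so $\Ext^i(T,T)=\Ext^i_A(F,F)$ for all $i$. If elements of $F$ are written as row vectors, its endomorphisms are the right multiplications by the matrices \eqref{eq:E}.
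\end{proof}

\subsection{Equivalence to $D^b(mod(E))$.}

The module $F$ is an $A$-$E$-bimodule, and $T\otimes_E-$ means $\pi(F\otimes_E-)$. The ring $E$ is a finitely generated left $R$-module, so it is left noetherian.

\begin{lemma}\label{lem:E}
Every $V\in mod(E)$ has projective dimension at most $g+1$.
\end{lemma}
\begin{proof}
Consider the exact functor $\Hom_A(F,-):gr(A)\to mod(E)$, which sends $M$ to $M_n\oplus\cdots\oplus M_0$. It takes $A(-i)$ to a summand of $E$ for $0\leq i\leq n$, and to zero for $i>n$.

The diagonal idempotents split $V$ as $V_n\oplus\cdots\oplus V_0$, and the matrix entries give maps $A_k\times V_i\to V_{i+k}$. Thus $V=\Hom_A(F,M)$ for a graded module $M$ concentrated in degrees $0,\dots,n$. By Lemma \ref{lem:syz}, $M$ has a resolution of length at most $g+1$ by summands of finite sums of the $A(-i)$ with $i\geq0$. Apply $\Hom_A(F,-)$ to it.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
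The isomorphism \eqref{eq:E} is part of Theorem \ref{thm:end}. Write $\Psi=\R\Hom(T,-):D^b(qgr(A))\to D^+(Mod(E))$. By the same theorem, $\Psi(T)=E$, and the map
\[\Psi:\Hom(M,N[i])\to\Hom(\Psi M,\Psi N[i])\]
is bijective for all $i$ when $M=N=T$. In each variable, this property passes to shifts, cones and summands. By Theorem \ref{thm:gen}, $\Psi$ is therefore fully faithful, and its image lies in $\langle E\rangle\subset D^b(mod(E))$.

By Lemma \ref{lem:E}, $D^b(mod(E))$ is the homotopy category of bounded complexes $P$ of finitely generated projective modules. For such $P$, the terms of the bounded complex $T\otimes_EP$ are summands of finite sums of copies of $T$, so they are acyclic for $\Hom(T,-)$. Hence
\[\Psi(T\otimes_EP)\simeq\Hom(T,T\otimes_EP)\simeq P,\]
naturally in $P$. So $\Psi$ is an equivalence onto $D^b(mod(E))$, with inverse $T\otimes^{\mathbf{L}}_E-$.

Finally, $\Psi$ is induced by the dg functor $\Hom(T,-)$ on complexes of injectives. A dg functor between pretriangulated dg categories which induces an equivalence of homotopy categories is a quasi-equivalence.
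\end{proof}

In terms of $\omega$, we have $\Psi(M)=\bigoplus_{i=0}^n(\R\omega M)_i$. The functor is written in \cite[\S5.3]{Muller} using the degrees $-n,\dots,0$. That version is $M\mapsto\Psi(M(-n))$, so it is an equivalence as well.

\section{Examples.}

\subsection{Example: Differential Operators on a Curve.}

Let $X$ be a curve and $L$ its tangent bundle. The hyperplane at infinity is a copy of $X$, and \eqref{eq:kos} just says that $\pi S(j)\simeq\pi(L^{\otimes j}\otimes_RS)$. An $E$-module is a pair of $R$-modules with an $R$-linear map $\D^1\otimes_RV_0\to V_1$. Complexes of these are the Koszul data of \cite{BZN}.

\subsection{Example: Other Filtered Algebras.}

Let $R$ be any commutative noetherian ring of finite global dimension, and $L$ a projective $R$-module of rank $n$. The main theorem holds for every ring $\U=\bigcup_{i\geq0}\U^i$ with associated graded ring $\Sym_RL$.

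Indeed, the only further structure we used was the action of $\U$ on $R$, in Lemma \ref{lem:van}. It can be replaced by Rees's lemma. By \eqref{eq:t}, the derived right adjoint of the inclusion $Gr(S)\to Gr(A)$ sends $A(j)$ to $S(j+1)[-1]$. Hence
\[\Ext^i_A(R,A(j))=\Ext^{i-1}_S(R,S(j+1)),\]
and \eqref{eq:extS} applies as before. This covers twisted differential operators. It also covers the two cases discussed separately in \cite[\S6.4]{Muller}, namely right modules and the homogenized Weyl algebra of \cite{KKO}.

\appendix

\section{Localization and Sheafification.}

Here $X$ is a smooth irreducible variety which need not be affine. We recover the sheaf version of the theorem, stated in \cite[Appendix B]{Muller}, from the affine one by a \v{C}ech resolution.

\subsection{The Functors.}

Now $A$, $F$ and $E$ are sheaves. For affine opens $Z'\subset Z$, PBW and the five lemma give
\begin{equation}\label{eq:loc}
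\U^i(Z')=\OO(Z')\otimes_{\OO(Z)}\U^i(Z)=\U^i(Z)\otimes_{\OO(Z)}\OO(Z').
\end{equation}
Modules are required to be quasi-coherent over $\OO_X$. Finite generation and torsion are tested on all affine opens. For affine $X$ this agrees with the earlier definitions, since a torsion module is a union of submodules which vanish in large degree. Every module is the union of its finitely generated submodules, so the description of the bounded derived categories in \S\ref{sub:qgr} still holds.

The functor $T\otimes_E-:Mod(E)\to QGr(A)$ has the right adjoint $\mathcal{H}om(T,-)=\bigoplus_{i=0}^n\omega(-)_i$. As $X$ is smooth, every $E$-module is a quotient of some $E\otimes_{\OO_X}\mathcal{V}$, with $\mathcal{V}$ a direct sum of vector bundles. By Lemma \ref{lem:E}, it then has a flat resolution of bounded length. So the derived functors
\[\Phi=T\otimes^{\mathbf{L}}_E-,\qquad\Psi=\R\mathcal{H}om(T,-)\]
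form an adjoint pair between $D^+(Mod(E))$ and $D^+(QGr(A))$. The functor $\Phi$ commutes with restriction to open sets, and it sends $D^b(mod(E))$ to $D^b(qgr(A))$. We write $\Phi_Y$ and $\Psi_Y$ for the same functors on an open set $Y$.

\subsection{The Non-Affine Equivalence.}

\begin{thm}
$\Phi$ and $\Psi$ restrict to mutually inverse equivalences between $D^b(mod(E))$ and $D^b(qgr(A))$, which come from a quasi-equivalence of dg categories.
\end{thm}
\begin{proof}
Let $\iota:Y\to X$ be the inclusion of an affine open. Since $X$ is separated, $\iota^*$ and $\iota_*$ are exact and preserve torsion. So they are adjoint on both derived categories. Taking right adjoints in $\iota^*\Phi\simeq\Phi_Y\iota^*$ gives $\Psi\iota_*\simeq\iota_*\Psi_Y$.

The natural map $\Phi\iota_*\to\iota_*\Phi_Y$ is also an isomorphism. Indeed, over an affine open $Z$, the functor $\iota_*$ is restriction of scalars along $E(Z)\to E(Z\cap Y)$. By \eqref{eq:loc} this ring map is flat, and $F(Z)\otimes_{E(Z)}E(Z\cap Y)=F(Z\cap Y)$.

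Thus $\iota_*$ carries the unit and counit on $Y$ to those on $X$. In either derived category, call an object \emph{good} if it is built by finitely many shifts and cones from objects $\iota_*W$, where $Y$ is affine and $W$ has bounded, finitely generated cohomology on $Y$. By the main theorem, the unit and counit are isomorphisms on good objects, and $\Psi$ preserves good objects. The \v{C}ech resolution for a finite affine cover shows that all objects of $D^b(mod(E))$ and $D^b(qgr(A))$ are good.

It remains to check that $\Psi M\in D^b(mod(E))$ for $M\in D^b(qgr(A))$. Let $Z$ be an affine open. Since $\Psi M$ is good on $X$, its restriction is good on $Z$. Hence
\[(\Psi M)|_Z\simeq\Psi_Z\Phi_Z\big((\Psi M)|_Z\big)\simeq\Psi_Z\big((\Phi\Psi M)|_Z\big)\simeq\Psi_Z(M|_Z),\]
which has bounded, finitely generated cohomology by the main theorem. The dg statement follows as in the affine case.
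\end{proof}

\end{document}
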